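# Continuing the Chern–Ricci flow through a blow-down with one a priori estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nie's theorem that the Chern–Ricci flow on a compact complex surface continues uniquely through the contraction of $(-1)$-curves, with smooth backward convergence away from the contracted points. Her smoothing theorem in all dimensions follows as well. The proof applies one second-order estimate twice. Near the singular time, it needs no weighted third-order or curvature estimates and no auxiliary elliptic Monge–Ampère equations.

## 1. Introduction

Write $dd^c=\sqrt{-1}\,\partial\bar\partial$. The Chern–Ricci flow is $\partial_t\omega=-\operatorname{Ric}(\omega)$, where $\operatorname{Ric}(\omega)=-dd^c\log\det g$. For a Hermitian metric $\theta$ on a compact connected complex $n$-manifold $X$, put
$$T_\theta=\sup\{t\ge0:\ \theta-t\operatorname{Ric}(\theta)+dd^c\psi>0\ \text{ for some }\psi\in C^\infty(X)\}.$$

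### The main theorem

Let $M$ be a compact complex surface with a Gauduchon metric $\omega_0$. Suppose that the flow from $\omega_0$ has finite maximal time $T$ and that its volume does not tend to zero as $t\to T$.

By Tosatti and Weinkove [TW13, TW15], there is a map $\pi:M\to N$ onto a complex surface, contracting disjoint $(-1)$-curves to points $y_1,\dots,y_l$. Off these curves, the metrics converge smoothly to a metric. Put $N'=N\setminus\{y_1,\dots,y_l\}$. As in [Nie], assume that
$$\omega_0-T\operatorname{Ric}(\omega_0)+dd^c\psi=\pi^*\omega_N\tag{1}$$
for a smooth function $\psi$ and a smooth real $(1,1)$-form $\omega_N$. One may take $\omega_N$ to be a Gauduchon metric [TW13, Lemma 3.2]. Let $\tilde\omega_T$ be the push-down to $N$ of the limiting current, and let $T_N=T+T_{\omega_N}$.

**Theorem 1** ([Nie, Theorem 1.2]). *Under (1), there is a unique maximal smooth Chern–Ricci flow $\omega(t)$ on $N$, for $t>T$, with initial value $\tilde\omega_T$. It is defined on $(T,T_N)$, and $\omega(t)\to\tilde\omega_T$ in $C^\infty_{\rm loc}(N')$ as $t\to T^+$.*

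In [Nie], the initial value is attained in the sense that potentials converge uniformly. We prove existence in that sense. We prove uniqueness even among flows that converge only as currents.

### Previous proofs

In the Kähler case, Theorem 1 is due to Song and Weinkove [SW], who used the smoothing theorem of Song and Tian [ST]. Nie extended both arguments to Hermitian metrics. Her proof has four parts:

1. a smoothing theorem, proved by volume, second-order, third-order and Ricci estimates;
2. weighted third-order and Ricci estimates on $M$ before time $T$;
3. approximation of $\tilde\omega_T$ by solutions of elliptic Monge–Ampère equations, using Kołodziej's stability theorem and a weighted second-order estimate that depends on part 2;
4. weighted volume and second-order estimates after time $T$.

Tô [Tô] proved the theorem independently, also combining a smoothing theorem with the method of [SW, TW13]. He further obtained backward Gromov–Hausdorff convergence and treated initial data with zero Lelong numbers. For other work on singular initial data, see [GZ, DL, Da, DGL]. We do not reprove these further results.

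### What is new

The contribution is a proof that replaces all four parts by two applications of Lemma 4 below. It gives the following more general statement.

Fix a smooth volume form $\Omega$ on $X$ and put $\theta_t=\theta+t\,dd^c\log\Omega$. If
$$\dot\varphi=\log\frac{\omega^n}{\Omega},\qquad \omega=\theta_t+dd^c\varphi>0,\tag{2}$$
then $\omega$ solves the Chern–Ricci flow.

**Theorem 2.** *Let $u$ be a continuous $\theta$-plurisubharmonic ($\theta$-psh) function on $X$.*

**(a)** *Equation (2) has a solution $\varphi\in C^0([0,T_\theta)\times X)\cap C^\infty((0,T_\theta)\times X)$ with $\varphi(0)=u$.*

**(b)** *If $u$ is smooth and $\theta+dd^cu>0$ on an open set $U$, then $\varphi\in C^\infty([0,T_\theta)\times U)$.*

**(c)** *If a smooth Chern–Ricci flow $\omega'(t)$, $0<t<T'$, tends to $\theta+dd^cu$ as currents when $t\to0$, then $T'\le T_\theta$ and $\omega'=\theta_t+dd^c\varphi$.*

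In (b), the open set is arbitrary and there is no growth condition at its boundary. This is why the weighted estimates become unnecessary. I do not know an earlier statement of (b) in this generality.

The idea is as follows. The first application of Lemma 4 bounds the logarithms of the eigenvalues of $\omega$ by $C/t$. An ordinary cutoff function therefore produces errors of order $1/t$. On compact subsets of $U$, the difference quotient $(u-\varphi)/t$ is bounded. Applying the heat operator to it gives a favourable term of the same order $1/t$, which absorbs those errors.

### Standard tools

The proof of Theorem 2 uses three published results.

**(E) Existence for smooth data** [TW15, Theorem 1.2]. The Chern–Ricci flow from a smooth Hermitian metric $\theta$ exists on $[0,T_\theta)$. Since $T_\theta$ is unchanged by adding $dd^c$ of a function to $\theta$, equation (2) has a smooth solution on $[0,T_\theta)\times X$ for every smooth strictly $\theta$-psh initial value.

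**(A) Approximation.** A continuous $\theta$-psh function is a uniform limit of smooth strictly $\theta$-psh functions. This goes back to Richberg. It follows from [BK, Theorem 1] by Dini's theorem and multiplication by constants increasing to $1$.

**(R) Interior Evans–Krylov and Schauder estimates** (see [Chu], and also [Gi, TWWY]). On an open set $V\subset\mathbb R\times\mathbb C^n$, fix a smooth Hermitian matrix function $h$ and a smooth real function $b$. For each $C$, the smooth solutions of
$$\dot\psi=\log\det(h_{i\bar k}+\psi_{i\bar k})+b$$
with $|\psi|\le C$ and $C^{-1}I\le(h_{i\bar k}+\psi_{i\bar k})\le CI$ form a bounded set in $C^\infty_{\rm loc}(V)$.

Nie's proof also uses (E) and local estimates of type (R). To deduce Theorem 1, we use the description of the flow before time $T$ in [TW13], recalled in §6. No result of [Nie] or [Tô] is used.

## 2. The estimate

Replacing $(\Omega,\varphi)$ by $(e^h\Omega,\varphi-th)$, with $h\in C^\infty(X)$, preserves (2), the metric $\omega$ and the initial value. It suffices to work on $[0,S]$ for an arbitrary $S<T_\theta$. Choose $\psi$ with $\theta-S\operatorname{Ric}(\theta)+dd^c\psi>0$ and take $\Omega=e^{\psi/S}\theta^n$. Then $\theta_t>0$ on $[0,S]$.

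A *cylinder* is a set $Q=[0,t_0]\times Y$, where $t_0\le S$ and $Y$ is either $X$ or a closed coordinate ball. Put $Q^\circ=(0,t_0]\times\operatorname{int}Y$.

We use the usual comparison principle for (2): a smooth subsolution minus a smooth supersolution attains its maximum on $Q\setminus Q^\circ$. Indeed, after subtracting $\varepsilon t$, a maximum in $Q^\circ$ would contradict the monotonicity of $\det$ on positive matrices.

Let $\varphi$ be a smooth solution of (2), and let $g$ be the matrix of $\omega$. Put
$$L=\partial_t-g^{i\bar k}\partial_i\partial_{\bar k}.$$
Norms of gradients are taken with respect to $g$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\omega$ relative to $\theta$, and define
$$\sigma=\sum_i\frac1{\lambda_i},\qquad D=\sum_i\log\lambda_i,\qquad f=\max\{\log\lambda_1,\,-D\}.$$
The function $f$ is continuous and nonnegative. It controls the metric from both sides:
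$$e^{-nf}\theta\le\omega\le e^f\theta.\tag{3}$$

Part (ii) of the next lemma is the Aubin–Yau–Cherrier computation [Ch]. Using the largest eigenvalue, as in [Sz], lets us carry it out with ordinary derivatives.

**Lemma 3.**

**(i)** *Let $v$ be smooth and independent of $t$, and let $c>0$. Wherever $\theta_t+dd^cv\ge c\theta$,*
$$L(v-\varphi)\le C-f-\tfrac c2\sigma,$$
*where $C$ depends only on $c$, $\theta$ and $\Omega$.*

**(ii)** *There is a constant $C_0>0$, depending only on $\theta$, with the following property. Near any space-time point $p$ with $f(p)>0$, there is a smooth function $F\le f$ such that, at $p$,*
$$F=f,\qquad LF\le C_0\sigma+\frac{|\partial F|^2}{f}.$$

*Proof.* (i) Since $\dot\varphi=D+\log(\theta^n/\Omega)$,
$$L(v-\varphi)=-\dot\varphi+n-\operatorname{tr}_\omega(\theta_t+dd^cv)\le C-D-c\sigma .$$
Each $-\log\lambda_i$ is at most $\log(1+\sigma)$. Hence
$$f-D\le2n\log(1+\sigma)\le C+\tfrac c2\sigma,$$
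which proves (i).

(ii) If $f(p)=-D(p)$, take $F=-D$. The flow equation gives $LF=\operatorname{tr}_\omega\operatorname{Ric}(\theta)\le C\sigma$.

Otherwise $\lambda_1=e^f>1$ at $p$. Take a chart from a fixed finite atlas and change it linearly so that, at $p$, we have $\theta_{i\bar k}=\delta_{ik}$ and $g_{i\bar k}=\lambda_i\delta_{ik}$. The derivatives of $\theta$ in these coordinates are uniformly bounded. Put $F=\log(g_{1\bar1}/\theta_{1\bar1})$. Then $F\le f$, with equality at $p$.

Locally $\omega-\theta$ is $dd^c$ of a function, so
$$\partial_1g_{i\bar1}=\partial_ig_{1\bar1}+O(1),\qquad 
\partial_1\partial_{\bar1}g_{i\bar i}=\partial_i\partial_{\bar i}g_{1\bar1}+O(1),$$
with errors depending only on $\theta$. At $p$,
$$\partial_tg_{1\bar1}=\partial_1\partial_{\bar1}\log\det g
=\sum_i\frac{\partial_1\partial_{\bar1}g_{i\bar i}}{\lambda_i}-\sum_{i,k}\frac{|\partial_1g_{i\bar k}|^2}{\lambda_i\lambda_k}.$$
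Keep only the terms with $k=1$ in the last sum, and use $|a|^2-|a+b|^2\le2|a||b|$. This gives
$$L\log g_{1\bar1}\le\frac{C\sigma}{\lambda_1}+\sum_i\frac{|\partial_ig_{1\bar1}|^2-|\partial_1g_{i\bar1}|^2}{\lambda_1^2\lambda_i}
\le\frac C{\lambda_1}\Big(\sigma+\sqrt\sigma\,|\partial\log g_{1\bar1}|\Big).$$
Finally, $|L\log\theta_{1\bar1}|+|\partial\log\theta_{1\bar1}|^2\le C\sigma$. Therefore
$$LF\le C\sigma+\frac{C\sqrt\sigma\,|\partial F|}{\lambda_1}\le C_0\sigma+\frac{|\partial F|^2}{\lambda_1^2}.$$
Since $\lambda_1^2\ge f$, this proves (ii). ∎

**Lemma 4.** *Let $\varphi$ be a smooth solution of (2) on a cylinder $Q$, and let $K\ge1$. Let $\rho,w:Q\to[0,K]$ be continuous on $Q$ and smooth on $Q^\circ$. Assume that $\rho>0$ on $Q^\circ$ and $\rho f\le K$ on $Q\setminus Q^\circ$. Suppose that on $Q^\circ$, for some function $\kappa\ge1$,*
$$Lw\le\kappa\Big(K-\frac{f+\sigma}K\Big),\qquad 
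f\Big(|L\rho|+\frac{|\partial\rho|^2}\rho\Big)\le\kappa K(f+\sigma).\tag{4}$$
*Then $\rho f$ is bounded on $Q$ by a constant depending only on $K$ and $C_0$.*

The bound does not depend on $\kappa$, so we may take $\kappa=1/t$. In the proof, the exponential absorbs gradient terms, a standard device in Hermitian estimates [Gi, TW15].

*Proof.* Put $A=(C_0+6)K^2$ and $W=e^{Aw}$. We claim that $\rho f\le5e^{AK}$.

If not, then $\rho f>4e^{AK}$ at a maximum point $p$ of $\rho f+W$. Hence $p\in Q^\circ$, and at $p$ we have
$$\rho f>4W,\qquad f>A.$$
Take $F$ from Lemma 3(ii). Then $\rho F+W$ has a local maximum at $p$, and we compute at that point.

The gradient vanishes, so $\rho\,\partial F=-f\,\partial\rho-\partial W$. Since $\rho f>4W$,
$$\frac{\rho|\partial F|^2}f\le\frac{2f|\partial\rho|^2}\rho+\frac{|\partial W|^2}{2W}.$$
Using Lemma 3(ii), Cauchy–Schwarz, and then this inequality and (4), we obtain
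$$\begin{aligned}
L(\rho F)&=\rho LF+fL\rho-2\operatorname{Re}\langle\partial\rho,\partial F\rangle\\
&\le C_0\rho\sigma+fL\rho+\frac{f|\partial\rho|^2}\rho+\frac{2\rho|\partial F|^2}f\\
&\le(C_0+5)\kappa K(f+\sigma)+\frac{|\partial W|^2}W.
\end{aligned}$$
Also $LW=AW\,Lw-|\partial W|^2/W$. The gradient terms cancel when we add. Since $W\ge1$,
$$0\le\frac{L(\rho F+W)}{\kappa W}\le(C_0+5)K(f+\sigma)+A\Big(K-\frac{f+\sigma}K\Big)=K(A-f-\sigma).$$
This contradicts $f>A$. ∎

## 3. Existence: proof of Theorem 2(a)

Let $u_j$ be any sequence of smooth strictly $\theta$-psh functions converging uniformly to $u$; one exists by (A). Let $\varphi_j$ be the solutions with $\varphi_j(0)=u_j$ given by (E). From now on, all constants are independent of $j$.

Comparison gives
$$\sup|\varphi_j-\varphi_k|\le\sup|u_j-u_k|.$$
So $\varphi_j$ converges uniformly to a continuous function $\varphi$ with $\varphi(0)=u$. The same inequality shows that $\varphi$ does not depend on the approximating sequence.

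Apply Lemma 4 to $\varphi_j$ on $[0,S]\times X$, with
$$\rho=t,\qquad w=C-\varphi_j\ge0,\qquad\kappa=1.$$
The weight $t$ is the one used in [ST]. The first inequality in (4) follows from Lemma 3(i) with $v=0$. The second holds because $L\rho=1$ and $\partial\rho=0$. Hence
$$f\le C/t\quad\text{on }(0,S]\times X.\tag{5}$$
By (3) and (R), $\varphi_j\to\varphi$ in $C^\infty_{\rm loc}((0,S)\times X)$, and $\varphi$ solves (2) there. Since $S<T_\theta$ is arbitrary, (a) follows. ∎

## 4. Smoothness at the initial time: proof of Theorem 2(b)

Fix a point of $U$ and coordinates $z$ centred there, with $\bar B_3\subset U$. Here $B_r=\{|z|<r\}$.

**Step 1. We may take $u_j=u$ on $\bar B_3$.**

Let $v_j$ be smooth and strictly $\theta$-psh, with $|v_j-u|<\delta_j\to0$. Choose $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\bar B_3$. We use the regularized maximum
$$\max\nolimits_\delta(a,b)=\tfrac12\big(a+b+\chi_\delta(a-b)\big),$$
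where $\chi_\delta$ is smooth and convex, and $\chi_\delta(x)=|x|$ for $|x|\ge\delta$. This operation preserves smoothness and strict $\theta$-plurisubharmonicity. Put
$$u_j=\max\nolimits_{\delta_j}\big(v_j-3\delta_j,\ u-6\delta_j(1-\zeta)\big).$$
Then $u_j=u$ on $\bar B_3$, and $u_j=v_j-3\delta_j$ on $\{\zeta<1/6\}$. For large $j$, both entries are smooth and strictly $\theta$-psh near $\operatorname{supp}\zeta$. Also $u_j\to u$ uniformly. After discarding finitely many terms, we may use this sequence in §3. In particular, (5) holds for it.

**Step 2. The difference quotient is locally bounded.**

Choose $c>0$ and $0<t_0\le\min(1,S)$ such that
$$\theta_t+dd^c(u-c|z|^2)\ge c\theta\quad\text{on }[0,t_0]\times\bar B_3.$$
The uniformly convergent sequence $\varphi_j$ is equicontinuous. After shrinking $t_0$, we therefore have $|\varphi_j-u|\le c$ on this cylinder for all $j$.

For $a\in\bar B_2$, consider the two functions
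$$u\pm\big(c|z-a|^2+C_1t\big).$$
For $C_1$ large, independently of $a$, they are respectively a supersolution and a subsolution of (2). They enclose $\varphi_j$ at $t=0$. They also enclose it on $\partial B_3$, where $|z-a|\ge1$. Comparison, evaluated at $z=a$, gives
$$|\varphi_j-u|\le C_1t\quad\text{on }[0,t_0]\times\bar B_2.\tag{6}$$

**Step 3. The metrics are locally uniformly equivalent.**

Apply Lemma 4 on $[0,t_0]\times\bar B_2$, this time with
$$\rho=(4-|z|^2)^2,\qquad w=C_1+\frac{u-\varphi_j}t,\qquad\kappa=\frac1t.$$
The function $w$ extends continuously to $t=0$, because $\varphi_j$ is smooth and equals $u$ there. By (6), $0\le w\le2C_1$. The function $\rho f$ vanishes on $\partial B_2$, and at $t=0$ it is bounded independently of $j$.

By Lemma 3(i) with $v=u$, and by (6),
$$Lw=\frac1t\Big(L(u-\varphi_j)-\frac{u-\varphi_j}t\Big)\le\frac1t\Big(C-f-\frac c2\sigma\Big).$$
By (5),
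$$f\Big(|L\rho|+\frac{|\partial\rho|^2}\rho\Big)\le Cf\sigma\le\frac{C\sigma}t.$$
So (4) holds with $K$ independent of $j$. Lemma 4 and (3) give
$$C^{-1}\theta\le\theta_t+dd^c\varphi_j\le C\theta\quad\text{on }[0,t_0]\times\bar B_1.\tag{7}$$

**Step 4. Time zero can be treated as an interior time.**

On $B_3$, equation (2) determines every derivative $\partial_t^k\varphi_j|_{t=0}$ from $u$. Thus all the $\varphi_j$ have the same Taylor series in $t$ there.

Extend $\varphi_1$ smoothly to $-\delta\le t\le0$, with $\delta$ so small that $\theta_t+dd^c\varphi_1$ stays positive on $\bar B_1$. Define $\varphi_j=\varphi_1$ for $t<0$. Each $\varphi_j$ is then smooth on $V=(-\delta,t_0)\times B_1$.

The smooth function
$$b=\dot\varphi_j-\log\det\big((\theta_t)_{i\bar k}+(\varphi_j)_{i\bar k}\big)$$
is independent of $j$. This follows from (2) for $t\ge0$, and from the construction for $t<0$. By (7) and (R), the $\varphi_j$ are bounded in $C^\infty_{\rm loc}(V)$. Hence $\varphi$ is smooth on $[0,t_0)\times B_1$. Together with (a), this proves (b). ∎

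## 5. Uniqueness and maximality: proof of Theorem 2(c)

**Uniformly convergent potentials.** Suppose first, as in [Nie], that $\omega'=\theta_t+dd^c\varphi'$, where $\varphi'$ is smooth for $t>0$ and $\varphi'(t)\to u$ uniformly. Positivity of $\omega'$ gives $T'\le T_\theta$.

The function $\dot\varphi'-\log(\omega'^n/\Omega)$ is pluriharmonic on $X$, so it depends only on $t$. On an interval $[\varepsilon,t]$, therefore, $\varphi'$ differs from a solution of (2) by a function of time. Comparison gives
$$\operatorname{osc}_X(\varphi'-\varphi)(t)\le\operatorname{osc}_X(\varphi'-\varphi)(\varepsilon).$$
The right side tends to $0$ as $\varepsilon\to0$. Hence $\omega'=\theta_t+dd^c\varphi$. This is all the uniqueness proved in [Nie].

**Convergence as currents.** We show that such a potential $\varphi'$ always exists. We use the standard scalar curvature bound $R\ge-n/t$; its use as concavity of the potential in time appears in [DGL, Proposition 1.15].

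Fix $t_1\in(0,T')$, put $v=\log(\omega'^n/\Omega)$, and form $L$ using $\omega'$. Since $\dot v=\operatorname{tr}_{\omega'}\dot\omega'$ and $\ddot\omega'=dd^c\dot v$,
$$L\dot v=-|\dot\omega'|^2\le-\dot v^2/n.$$
The maximum principle gives $\dot v\le n/(t-\varepsilon)$ for $t>\varepsilon>0$, and so $\dot v\le n/t$. Integrating from $t$ to $t_1$ gives the lower bound in
$$n\log t-C\le v\le C+\operatorname{tr}_\theta\omega'\qquad(0<t\le t_1).$$
The upper bound follows from $\log x\le x$. Convergence as currents bounds $\int_X(\operatorname{tr}_\theta\omega')\,\theta^n$. Thus $v\in L^1((0,t_1)\times X)$.

Put $\varphi'(t)=u+\int_0^tv\,ds$. Integrating the flow equation gives $\omega'=\theta_t+dd^c\varphi'$ as currents. By elliptic regularity, $\varphi'(t_1)$ has a smooth representative. Hence so does $\varphi'=\varphi'(t_1)+\int_{t_1}^tv\,ds$ on $(0,T')\times X$.

As $t\to0$, the lower bound on $v$ gives $\varphi'(t)\ge u-o(1)$ uniformly. Moreover, $\varphi'(t)$ is $2\theta$-psh for small $t$ and tends to $u$ in $L^1$. Since $u$ is continuous, Hartogs' lemma gives $\varphi'(t)\le u+o(1)$ uniformly. So the first case applies. ∎

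## 6. Nie's theorems

For Theorem 1, it remains to show that the potential of $\tilde\omega_T$ is continuous at the points $y_i$. This follows from an elementary lemma.

**Lemma 5.** *Let $v$ be bounded, smooth and plurisubharmonic on a punctured ball about $0\in\mathbb C^n$. Suppose that its Euclidean Laplacian satisfies $\Delta v\le C|z|^{-k}$ for some $k\ge2$. Then $v$ extends continuously to $0$.*

*Proof.* Setting $v(0)=\limsup_{z\to0}v(z)$ gives a plurisubharmonic extension. Let $m(a,s)$ be its mean over the ball $B(a,s)$. Then $m(a,s)$ is convex in $\log s$, and $m(0,s)\to v(0)$ as $s\to0$. Since $v$ is bounded,
$$|m(a,s)-m(0,s)|\le C|a|/s.$$

Let $r=|a|\to0$. Both $m(a,r^{1/4})$ and $m(a,r^{1/2})$ tend to $v(0)$. By convexity,
$$m(a,r^k)\ge m(a,r^{1/2})+(4k-2)\big(m(a,r^{1/2})-m(a,r^{1/4})\big)=v(0)+o(1).$$
On $B(a,r^k)$ we have $\Delta v\le Cr^{-k}$, so $m(a,r^k)\le v(a)+Cr^{-k}r^{2k}$. Thus $\liminf_{a\to0}v(a)\ge v(0)$. ∎

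*Proof of Theorem 1.* We use the following facts about the flow before time $T$ [TW13, Theorem 1.1 and Lemmas 2.4, 3.3]. They are also the starting point of [Nie].

- We can write $\omega(t)=(1-\frac tT)\omega_0+\frac tT\pi^*\omega_N+dd^c\phi(t)$, with $|\phi|\le C$ and $\dot\phi\le C$.
- As $t\to T^-$, $\omega(t)$ converges locally smoothly to a metric on $\pi^{-1}(N')$.
- We have $\omega(t)\le C|s|^{-\alpha}\omega_0$ for some $\alpha>0$. Here $s$ is a defining section of the exceptional divisor, measured in a smooth Hermitian metric.

By the first fact, $\phi(t)$ converges pointwise to a bounded function $\phi_T$. Hence
$$\tilde\omega_T=\omega_N+dd^cu\ge0,\qquad u=\phi_T\circ\pi^{-1}\ \text{ on }N'.$$
By the second fact, $u$ is smooth and strictly $\omega_N$-psh on $N'$.

In coordinates $z$ centred at $y_i$, the formulas for a blow-up show that $|s|$ is comparable to $|z|$ and that $(\pi^{-1})^*\omega_0\le C|z|^{-2}\omega_N$. The third fact then gives $\Delta u\le C|z|^{-\alpha-2}$. Lemma 5, applied to $u+C|z|^2$, shows that $u$ extends continuously to $N$.

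Now apply Theorem 2 with $X=N$, $\theta=\omega_N$ and $U=N'$, and shift time by $T$. Part (a) gives the flow on $(T,T_N)$, with uniformly convergent potentials. Part (b) gives convergence in $C^\infty_{\rm loc}(N')$. Part (c) gives uniqueness and maximality. ∎

We also recover Nie's smoothing theorem. As in [Tô], her hypothesis on the total Monge–Ampère mass is unnecessary.

**Corollary 6** ([Nie, Theorem 1.3]). *Let $u$ be a bounded $\theta$-psh function on $X$ with $(\theta+dd^cu)^n/\Omega\in L^p$ for some $p>1$. Then there is a unique Chern–Ricci flow on $(0,T_\theta)$ of the form $\theta_t+dd^c\varphi$ with*
$$\varphi\in C^0([0,T_\theta)\times X)\cap C^\infty((0,T_\theta)\times X),\qquad \varphi(0)=u.$$

*Proof.* On a compact Hermitian manifold, a bounded $\theta$-psh function whose Monge–Ampère measure has an $L^p$ density, $p>1$, is continuous [LPT, Theorem 1.5]. Apply Theorem 2(a) and (c). ∎

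Nie's proof of this corollary likewise takes the continuity of $u$ from elliptic theory, in the form of a uniform approximation by smooth functions. Our proofs of Theorems 1 and 2 do not use that theory.

## References

[BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).

[Ch] P. Cherrier, *Équations de Monge–Ampère sur les variétés hermitiennes compactes*, Bull. Sci. Math. 111 (1987).

[Chu] J. Chu, *$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry*, Calc. Var. PDE 55 (2016); arXiv:1410.3354.

[Da] Q.-T. Dang, *Singularities of the Chern–Ricci flow*, arXiv:2305.16461.

[DGL] E. Di Nezza, V. Guedj, C. H. Lu, *Kähler–Ricci flow: from divisors to cusps*, arXiv:2606.15816.

[DL] E. Di Nezza, C. H. Lu, *Uniqueness and short time regularity of the weak Kähler–Ricci flow*, Adv. Math. 305 (2017); arXiv:1411.7958.

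[Gi] M. Gill, *Convergence of the parabolic complex Monge–Ampère equation on compact Hermitian manifolds*, Comm. Anal. Geom. 19 (2011).

[GZ] V. Guedj, A. Zeriahi, *Regularizing properties of the twisted Kähler–Ricci flow*, J. Reine Angew. Math. 729 (2017); arXiv:1306.4089.

[LPT] C. H. Lu, T.-T. Phung, T.-D. Tô, *Stability and Hölder regularity of solutions to complex Monge–Ampère equations on compact Hermitian manifolds*, Ann. Inst. Fourier 71 (2021); numbering as in arXiv:2003.08417.

[Nie] X. Nie, *Weak solutions of the Chern–Ricci flow on compact complex surfaces*, arXiv:1701.04965.

[ST] J. Song, G. Tian, *The Kähler–Ricci flow through singularities*, Invent. Math. 207 (2017); arXiv:0909.4898.

[SW] J. Song, B. Weinkove, *Contracting exceptional divisors by the Kähler–Ricci flow*, Duke Math. J. 162 (2013); arXiv:1003.0718.

[Sz] G. Székelyhidi, *Fully non-linear elliptic equations on compact Hermitian manifolds*, J. Differential Geom. 109 (2018).

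[Tô] T. D. Tô, *Regularizing properties of complex Monge–Ampère flows II: Hermitian manifolds*, Math. Ann. 372 (2018); arXiv:1701.04023.

[TW13] V. Tosatti, B. Weinkove, *The Chern–Ricci flow on complex surfaces*, Compos. Math. 149 (2013); arXiv:1209.2662.

[TW15] V. Tosatti, B. Weinkove, *On the evolution of a Hermitian metric by its Chern–Ricci form*, J. Differential Geom. 99 (2015); arXiv:1201.0312.

[TWWY] V. Tosatti, Y. Wang, B. Weinkove, X. Yang, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry*, Calc. Var. PDE 54 (2015); arXiv:1402.0554.
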